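\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ket}[1]{\left\vert#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right\vert}

\begin{document}

\title{Deterministic nonlinear oscillator gates from logarithmically many pulses on one qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single qubit can induce nonlinear gates on harmonic oscillators without any measurement. In the existing constructions, the number of qubit-oscillator pulses grows at least linearly with the accumulated nonlinear phase $\Phi$ or with the number of photons. We show that pulses of geometrically varying strength make this growth logarithmic. For commuting observables $\hat A$ and $\hat B$, the gate $\exp[iT\hat A\hat B]$ is realized with error $\epsilon$ by $O(\log\Phi\,[\log(1/\epsilon)+\log\log\Phi])$ pulses on one qubit, in an interaction time optimal up to a constant. At fixed error, no larger ancilla can improve this count by more than the factor $\log\log\Phi$. The method extends to any polynomial phase of fixed degree at polylogarithmic cost. As examples, we construct self-Kerr and cross-Kerr gates of arbitrary strength on up to $\bar n$ photons from $O(\log\bar n\,[\log(1/\epsilon)+\log\log\bar n])$ dispersive pulses, whose total duration is bounded by a constant.
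\end{abstract}
\maketitle

\section*{Introduction}

Universal processing of continuous variables needs nonlinear gates, such as the Kerr or the cubic phase gate \cite{Lloyd}. Oscillators rarely offer them in a strong and tunable form, but they can often be coupled to a qubit by dispersive or Rabi interactions \cite{Liu}. Park, Marek and Filip showed that this is sufficient for deterministic operation \cite{Park,Park2}. They obtain $\exp[iT\hat A\hat B]$ for commuting $\hat A$ and $\hat B$ by repeating a group commutator of four weak pulses. If the eigenvalues are bounded by $a$, the nonlinear phase reaches $\Phi=Ta^2$, and their estimate requires of the order of $\Phi^{3/2}/\epsilon$ repetitions for infidelity $\epsilon^2$.

Quantum signal processing (QSP) \cite{Low,Haah,Yu,Motlagh} has since reduced this cost. Fong and Lau realize any photon-number phase on up to $\bar n$ photons exactly, with $2(\bar n+1)$ dispersive pulses of constant total duration \cite{Fong}. Fourier approximations provide phase gates in a quadrature \cite{Hong}. For polynomial phases, Yang, Jin, Liu and Wang need $(\Phi+\log(1/\epsilon))^{1+o(1)}$ Rabi pulses and prove that their interaction time is nearly optimal \cite{Yang}. Multivariate QSP with a larger ancilla attains the optimal number of queries to a fixed signal, which is the degree of the polynomial \cite{Jing}. All of these constructions repeat pulses of one strength, and the number of pulses remains at least linear in $\Phi$ or $\bar n$. Each of them is accompanied by a qubit rotation with its own error. Pulses of doubling strength are familiar from phase estimation \cite{Kitaev}, but the digits they extract are normally stored in a growing register of qubits \cite{Hastrup}, or processed with further oscillators and squeezing \cite{Brenner}. Their coherent use is also obstructed by eigenvalues close to a rounding boundary \cite{Rall}.

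Here we show that a single qubit is enough to reduce the number of pulses exponentially, for all eigenvalues in the working range. The qubit performs a binary multiplication, one signed digit at a time, and never stores the digits. It does become entangled with the oscillator at rounding boundaries, but the sequence is ordered so that this entanglement cancels exactly. The signed digits are those of classical multipliers \cite{Booth}, and computing by commutators in a bounded memory goes back to Barrington \cite{Barrington}. Our contribution is the cancelling sequence and the resulting bounds on the gates. We also prove that the quadratic gates are nearly optimal and that pulses of one strength cannot match them. The self-Kerr and cross-Kerr gates serve as examples.

\section*{Strong oscillator interaction transduced by a qubit}

Consider commuting oscillator observables $\hat A_1,\dots,\hat A_s$. A \emph{pulse} is the unitary $\exp[i\tau\hat\sigma_z\hat A_j]$ with real $\tau$, and the qubit may be rotated between the pulses. We take $\hat\sigma_z\ket g=\ket g$ and work in the invariant subspace $|\hat A_j|\le a_j$. There, any sequence is an $SU(2)$ matrix $U(x)$ depending on the eigenvalues $x_j\in[-1,1]$ of $\hat A_j/a_j$. We write $Z(\varphi)=\exp[i\varphi\hat\sigma_z]$. The costs of a sequence are its number of pulses $N$ and its \emph{area} $\Lambda$, the sum of $|\tau|a_j$ over the pulses, which measures the interaction time. The adjoint sequence has the same costs.

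Our main result is the following. \emph{Fix a real polynomial $p(x_1,\dots,x_s)$ of degree $d\ge2$. For $\Phi>0$ and $0<\epsilon\le1/2$, let $\ell=\lceil\ln(1/\epsilon)\rceil$ and $K=\log_2(2+\Phi/\ell)$. There is a sequence on one qubit with}
\begin{equation}
\max_{x\in[-1,1]^s}\|U(x)-Z(\Phi p(x))\|\le\epsilon,\qquad
N=O\big(K^{d-1}(\ell+\log K)\big),\qquad \Lambda=O(\Phi+\ell),
\label{main}
\end{equation}
\emph{where the constants depend only on $p$.} The gate of Ref.~\cite{Park} is the case $p=x_1x_2$, $\Phi=Ta_1a_2$. In every regime the bound on $N$ is also $O(\Phi+\ell)$.

We first build the gate exactly from two ideal elements. Both are $2\pi$-periodic $SU(2)$-valued functions of an angle $\theta$. With $F=i\hat\sigma_x$, the \emph{switch} $W$ and the \emph{short phase gate} $G_{j,\mu}$ obey
\begin{equation}
W(\theta)=\begin{cases}1&\text{if }\cos\theta\ge1/2,\\ F&\text{if }\cos\theta\le-1/2,\end{cases}
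\qquad
G_{j,\mu}(\theta)=Z\big(\mu(\theta/2\pi)^j\big)\quad\text{if }|\theta|\le2\pi/3 .
\label{elements}
\end{equation}
Nothing is assumed about them at other angles. We use only $j\le d$ and $|\mu|=O(L)$, where the integer $L\ge1$ sets the precision. The next section realizes each element with error $e^{-L}$ by $O(L)$ pulses $Z(\theta/2)$. An element with argument $\theta=\beta x+\mathrm{const}$ is therefore assigned the area $O(L|\beta|)$. We will repeatedly use $F^\dagger Z(\varphi)F=Z(-\varphi)$.

The central step multiplies an available phase $y$ by the integer nearest to a signal $v$. Define
\begin{equation}
\theta_k=\pi v/2^k,\qquad C_k=W(\theta_k),\qquad S_k=W(\theta_k-\pi/2),\qquad V_k=C_{k+1}S_{k+1},
\end{equation}
so that $C_k$ reads the sign of $\cos\theta_k$ and $S_k$ reads the sign of $\sin\theta_k$. The basic block is a conjugated group commutator,
\begin{equation}
E_k=V_k^\dagger\,C_k^\dagger\,Z(-2^{k-1}y)\,C_k\,Z(2^{k-1}y)\,V_k .
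\label{block}
\end{equation}
We claim that, \emph{if $|v|<2^J/3$ and $|v-m|\le1/3$ for an integer $m$, then exactly}
\begin{equation}
E_0E_1\cdots E_{J-1}=Z(my).
\label{mult}
\end{equation}
To prove it, call level $k$ \emph{sharp} if $v$ lies within $2^k/3$ of a multiple $\rho_k$ of $2^k$. Level $0$ is sharp with $\rho_0=m$, and level $J$ is sharp with $\rho_J=0$. At a sharp level $k$ there are two possibilities.

(i) The integer $\rho_k/2^k$ is even. Then $\cos\theta_k\ge1/2$, so $C_k=1$ and $E_k=1$, whatever $V_k$ is. Level $k+1$ is sharp with $\rho_{k+1}=\rho_k$.

(ii) The integer is odd, $\rho_k=2^k(4l+\xi)$ with integer $l$ and $\xi=\pm1$. Then $C_k=F$, and
\begin{equation}
E_k=S_{k+1}^\dagger C_{k+1}^\dagger Z(2^ky)\,C_{k+1}S_{k+1}.
\label{Ek}
\end{equation}
Modulo $2\pi$, the angle $\theta_{k+1}$ is within $\pi/6$ of $\xi\pi/2$. Thus $C_{k+1}$ is unknown, while $S_{k+1}=1$ for $\xi=1$ and $S_{k+1}=F$ for $\xi=-1$. Since $|\cos\theta_{k+1}|\le1/2$, both $|\cos\theta_{k+2}|$ and $|\sin\theta_{k+2}|$ are at least $1/2$. Hence $C_{k+2},S_{k+2}\in\{1,F\}$, and $\sin\theta_{k+1}=2\sin\theta_{k+2}\cos\theta_{k+2}$ implies $V_{k+1}=\pm S_{k+1}$. It follows that
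\begin{equation}
E_{k+1}=S_{k+1}^\dagger C_{k+1}^\dagger Z(-2^ky)\,C_{k+1}Z(2^ky)\,S_{k+1}.
\label{Ek1}
\end{equation}
The unknown matrix cancels between (\ref{Ek}) and (\ref{Ek1}), leaving $E_kE_{k+1}=S_{k+1}^\dagger Z(2^ky)S_{k+1}=Z(\xi2^ky)$. Moreover $|v-2^{k+2}l|\le2^{k+2}/3$, so level $k+2$ is sharp with $\rho_{k+2}=\rho_k-\xi2^k$.

Starting from $k=0$, we advance by one level in case (i) and by two in case (ii). Case (ii) cannot occur at $k=J-1$, since it would require $|v|\ge2^J/3$. We thus arrive at level $J$, and the phases add up to $(\rho_0-\rho_J)y=my$. This proves (\ref{mult}).

We need this \emph{multiplier} on two grids, $m\in\mathbb Z+c$ with $c=0$ or $c=1/2$. For the second, we apply (\ref{mult}) to $v-c$ and append $Z(cy)$. Let $v=Mx$ with $M\ge1$, and take the least $J$ with $2^J>3(M+1/2)$, so that $2^J\le9M$. The multiplier then contains at most $2J+1$ gates $Z(ty)$, with $\sum|t|\le9M$. It also contains $6J$ switches, whose areas form geometric series with sum $O(LM)$.

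The second step removes the condition $|v-m|\le1/3$. Suppose that, for both values of $c$, a sequence $U_c$ equals $Z(\varphi(x))$ whenever $v$ is within $1/3$ of $\mathbb Z+c$, and is arbitrary otherwise. With $W=W(2\pi v)$ we have, \emph{for all $x$},
\begin{equation}
\big(U_{1/2}\,W\,U_{1/2}^\dagger\big)\big(U_0\,W^\dagger F\,U_0^\dagger\big)F^\dagger=Z(2\varphi(x)).
\label{glue}
\end{equation}
Indeed, if the distance of $v$ from $\mathbb Z$ is at most $1/6$, then $W=1$ and the first bracket is the identity. If the distance is at least $1/3$, then $W=F$ and the second bracket is the identity. In between, $U_0=U_{1/2}$ and $W$ cancels against $W^\dagger$. In all three cases the product is $Z(\varphi)FZ(-\varphi)F^\dagger=Z(2\varphi)$.

We can now assemble a power of one variable. Count bare pulses as elements too, and put $\kappa=\log_2(2+|\Phi|/L)$. We show by induction on $d$ that, \emph{for every real $\Phi$,}
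\begin{equation}
Z(\Phi x^d)\ \text{is an exact product of }O(\kappa^{d-1})\text{ elements of total area }O(|\Phi|+L),
\label{ideal}
\end{equation}
with qubit rotations in between. For $d=1$ it is one pulse. For $d\ge2$ we may assume $\Phi>0$, and we set $\lambda=2^{d+1}\pi L$. If $\Phi\le2\lambda$, the single element $G_{d,3^d\Phi}(2\pi x/3)$ suffices. Otherwise let $M=(\Phi/2\lambda)^{1/d}$ and $v=Mx$, so that $\Phi x^d=2\lambda v^d$. By (\ref{glue}), it is enough to realize $Z(\lambda v^d)$ for $v=m+r$ with $m\in\mathbb Z+c$ and $|r|\le1/3$. Our choice of $\lambda$ makes $\lambda m^d$ a multiple of $2\pi$. Expanding $r^d=(v-m)^d$ therefore gives
\begin{equation}
\lambda v^d=\lambda r^d-\lambda\sum_{j=1}^{d-1}\binom dj(-m)^jv^{d-j}\pmod{2\pi}.
\label{split}
\end{equation}
The first term is realized by $G_{d,\lambda}(2\pi(v-c))$, with area $O(LM)$.

The $j$th term of the sum is realized by $j$ nested multipliers, each of which supplies one factor $m$. The nesting uses $O(J^{j-1})$ multipliers, whose $O(J^j)$ switches have total area $O(LMJ^{j-1})$. It leaves $O(J^j)$ innermost gates $Z(\Phi_\nu x^{d-j})$ with
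\begin{equation}
\sum_\nu|\Phi_\nu|\le\lambda\binom dj(9M)^jM^{d-j}=O(\Phi).
\end{equation}
By the induction hypothesis, each of them takes $O(\kappa^{d-j-1})$ elements and area $O(|\Phi_\nu|+L)$. Since $J=O(\kappa)$, the total number of elements is $O(\kappa^{d-1})$. The total area is $O(\Phi+LMJ^{d-1})$, which is $O(\Phi)$ because $J=O(M)$ and $LM^d\le\Phi$. This proves (\ref{ideal}).

Finally, every polynomial $p$ is a constant plus a linear combination of powers $u^j$, $j\le d$, of linear forms $u=\sum_lb_lx_l$ with $\sum_l|b_l|=1$. For example,
\begin{equation}
x_1x_2=\Big(\frac{x_1+x_2}2\Big)^2-\Big(\frac{x_1-x_2}2\Big)^2,
\label{polar}
\end{equation}
an identity also used for two-mode gates in Refs.~\cite{Fong,Yang}. The gate $Z(\beta u)$ consists of at most $s$ pulses of total area $|\beta|$, and the constant is a qubit rotation. Hence (\ref{ideal}) holds for $Z(\Phi p(x))$ as well.

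\section*{Near-unitarity of the realistic sequence}

To realize the elements (\ref{elements}), we use the following theorem of QSP \cite{Yu,Motlagh}. If $P(\theta)=\sum_{|k|\le n}P_ke^{ik\theta}$ satisfies $|P(\theta)|\le1$ for all real $\theta$, then some sequence of $2n$ pulses $Z(\theta/2)$ and fixed $SU(2)$ rotations has $\bra gU(\theta)\ket g=P(\theta)$. This sequence is $2\pi$-periodic. Because $U\in SU(2)$,
\begin{equation}
\|U-Z(\varphi)\|^2=2-2\,\mathrm{Re}\big(Pe^{-i\varphi}\big)\le2|P-e^{i\varphi}|.
\label{su2}
\end{equation}
It is therefore enough to approximate the desired phase factor within $e^{-2L}/2$ by a bounded trigonometric polynomial of degree $O(L)$.

Put $z=\sin^2(\theta/2)$ and take the standard majority polynomial
\begin{equation}
w_{n,b}=\sum_{k\le bn}\binom nkz^k(1-z)^{n-k}\in[0,1],
\end{equation}
which has degree at most $n$ in $\theta$. By Hoeffding's inequality \cite{Hoeffding}, it is within $e^{-2n(z-b)^2}$ of $1$ for $z\le b$ and of $0$ for $z\ge b$. For the switch, choose $P=w+i(1-w)$ with $w=w_{16L+9,1/2}$. Then $|P|\le1$, and $P$ is within $e^{-2L}/2$ of $1$ for $z\le1/4$ and of $i$ for $z\ge3/4$. The sequence approximates $1$ and $i\hat\sigma_z$ on these two arcs, and conjugation by a fixed rotation turns it into $W$.

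For the short phase gate, we use $\theta=h(z)\sin\theta$ for $|\theta|<\pi$. Here $h(z)={}_2F_1(1,1;3/2;z)$ has Taylor coefficients in $(0,1]$, so $|h(z)|\le1/(1-|z|)$. Define
\begin{equation}
g(\zeta,\theta)=\exp\Big[i\mu\Big(\frac{\zeta\,h(\zeta z)\sin\theta}{2\pi}\Big)^j\Big],\qquad |\zeta|z<1,
\end{equation}
so that $g(1,\theta)$ is the desired phase factor. The coefficient of $\zeta^k$ in $g$ is a trigonometric polynomial of degree at most $k$. Let $q(\theta)$ be the sum of these coefficients for $k\le n$. Since $|\mu|=O(L)$, there is a constant $C$ such that $|g|\le e^{CL}$ on $|\zeta|=1.1$ when $z\le0.85$, and on $|\zeta|=1/2$ for all $\theta$. Cauchy's estimates give
\begin{equation}
|q(\theta)-g(1,\theta)|\le10\,e^{CL}(1.1)^{-n}\quad(z\le0.85),\qquad |q(\theta)|\le2^{n+1}e^{CL}\quad(\text{all }\theta).
\end{equation}
Choose $n=O(L)$ so that the first bound is at most $\delta=e^{-2L}/6$. Then choose $n'=O(L)$ so that $w=w_{n',0.8}$ obeys $w\ge1-\delta$ for $z\le0.75$ and $w|q|\le1$ for $z\ge0.85$. The polynomial $P=wq/(1+\delta)$ is bounded by one everywhere. It is within $3\delta$ of $g(1,\theta)$ for $z\le0.75$, which is the arc $|\theta|\le2\pi/3$.

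Now define each ideal element to have the value (\ref{elements}) on the prescribed arcs and to coincide with its realistic version elsewhere. This is allowed, because the previous section assumed nothing outside those arcs. Every realistic element is then within $e^{-L}$ of its ideal version at all angles, and errors add in a product of unitaries. For $L\ge\ell$, (\ref{ideal}) gives at most $C'K^{d-1}$ elements, with a constant $C'\ge1$. The choice $L=\ell+\lceil\ln(C'K^{d-1})\rceil$ yields total error at most $\epsilon$. It also yields $N=O(LK^{d-1})$ and $\Lambda=O(\Phi+L)=O(\Phi+\ell)$, which completes the proof of (\ref{main}).

No measurement is involved. Prepare the qubit in $\ket g$, apply the sequence, and discard the qubit. For a pure input with probability $q_0$ outside the working subspace, the joint output differs from the ideal one by a vector of squared norm at most $\epsilon^2+4q_0$. The fidelity of the oscillator state therefore satisfies
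\begin{equation}
\mathcal F\ge1-\epsilon^2-4q_0 ,
\label{fid}
\end{equation}
also when the input is entangled with other systems.

\section*{Near-optimality of the realistic sequence}

We now ask whether a larger ancilla could do better. Allow any number of qubits and arbitrary unitaries on them between $N$ pulses, whose strengths are fixed in advance. Assume that the joint spectrum fills $[-1,1]^s$, as it does for quadratures of different modes. We only require that the amplitude $f(x)=\bra{\mathrm{out}}U(x)\ket{\mathrm{in}}$ between two fixed ancilla states is within $1/2$ of $e^{i\Phi p(x)}$.

Since $d\ge2$, there is a straight segment $x(t)$, $t\in[0,1]$, with $|\dot x_j|\le1$, along which $|\dot p|$ and $|\ddot p|$ are at least some $\gamma>0$ depending only on $p$. Expanding each pulse in the eigenprojectors of its $\hat\sigma_z$ gives
\begin{equation}
f(x(t))=\sum_{\nu\in\{\pm\}^N}c_\nu e^{i\omega_\nu t},\qquad\sum_\nu|c_\nu|\le2^{N/2}.
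\label{paths}
\end{equation}
The bound holds because $|c_\nu|^2$ is at most the probability of the record $\nu$ if $\hat\sigma_z$ were measured at every pulse, so that $\sum_\nu|c_\nu|^2\le1$. Van der Corput's lemma \cite{Stein} states that $|\int_0^1e^{i\phi(t)}dt|\le8/\sqrt{\min|\ddot\phi|}$ for real $\phi$. Thus
\begin{equation}
\frac12\le\Big|\int_0^1fe^{-i\Phi p}\,dt\Big|\le\frac{8\cdot2^{N/2}}{\sqrt{\gamma\Phi}},\qquad\text{that is,}\qquad N\ge\log_2(\gamma\Phi)-8 .
\label{lower}
\end{equation}
For quadratic gates at fixed error, (\ref{main}) is therefore optimal up to a factor $O(\log\log\Phi)$.

Suppose instead that all pulses couple to one observable with the same $|\tau|$. Then $f$ has at most $N+1$ equally spaced frequencies and is bounded by one on the whole real line. Parseval's identity replaces $2^{N/2}$ in (\ref{paths}) by $\sqrt{N+1}$, and we obtain $N+1\ge\gamma\Phi/256$. The exponential advantage of (\ref{main}) thus holds against every sequence of equal pulses.

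The interaction time obeys a bound of the type found in Ref.~\cite{Yang}. For $\Phi\ge\pi/\gamma$, the target takes opposite values at two points of the segment with $|t-t'|\le\pi/(\gamma\Phi)$. Between them $f$ must change by at least one, while $|df/dt|\le\Lambda$. Hence $\Lambda\ge\gamma\Phi/\pi$, and the area in (\ref{main}) is optimal up to a constant for $\Phi\ge\max(\ell,\pi/\gamma)$.

\section*{Example of the self-Kerr gate}

For $\exp[iT\hat n^2]$ the pulses are dispersive, $\exp[i\tau\hat\sigma_z\hat n]$, and the gate time is proportional to the total angle $\sum|\tau|$. The integer spectrum allows us to strengthen (\ref{main}). \emph{For every real $T$ and $\bar n\ge4$, the gate $Z(Tn^2)$ is realized with error $\epsilon$ on all integers $|n|\le\bar n$ with}
\begin{equation}
N=O\big(\log\bar n\,(\ell+\log\log\bar n)\big),\qquad\sum|\tau|=O(1),
\label{kerr}
\end{equation}
\emph{where the constants are absolute.}

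Let $K_0=\lceil\log_2\bar n\rceil$ and $Q=\lceil K_0\sqrt L\rceil$. Since $Q$ and $Q+1$ are coprime, there are integers $b,b'$ with
\begin{equation}
T=\frac{2\pi b}Q+\frac{2\pi b'}{Q+1}+T',\qquad0<T'\le\frac{2\pi}{Q(Q+1)}\le\frac{2\pi}{K_0^2L}.
\end{equation}
The first two parts give phases periodic in $n$, which can be realized exactly by the method of Fong and Lau \cite{Fong}. Explicitly, the Fej\'er kernel $\phi_Q(\theta)=[\sin(Q\theta/2)/(Q\sin(\theta/2))]^2$ is nonnegative, has degree $Q-1$, and its translates by multiples of $2\pi/Q$ sum to one. The polynomial $P(\theta)=\sum_{l=0}^{Q-1}e^{2\pi ibl^2/Q}\phi_Q(\theta-2\pi l/Q)$ is thus bounded by one and equals $e^{2\pi ibn^2/Q}$ at $\theta=2\pi n/Q$. By (\ref{su2}), it gives the exact gate with fewer than $2Q$ pulses and total angle below $2\pi$. The same applies to $Q+1$.

For the remainder, choose the integer $k_0$ for which $\lambda=2\pi^24^{-k_0}/T'$ lies in $[L,4L)$, and set $v=\beta n$ with $\beta=2^{k_0}T'/2\pi$. Then
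\begin{equation}
T'n^2=2\lambda v^2,\qquad2\lambda v=2\pi2^{-k_0}n,\qquad\beta=\sqrt{T'/2\lambda}\le\frac{\sqrt\pi}{K_0L}.
\end{equation}
In particular $|v|\le2\bar n$, so the multipliers have $J=O(K_0)$ levels. By (\ref{glue}) we only need $Z(\lambda v^2)$ for $v=m+r$, with $m\in\mathbb Z+c$ and $|r|\le1/3$. We write
\begin{equation}
\lambda v^2=\lambda r^2+m\,(2\lambda v)+m\,(-\lambda m).
\end{equation}
The first term is one short phase gate. The second is a multiplier with $y=2\pi2^{-k_0}n$, whose gates $Z(ty)$ are pulses with $|\tau|$ equal to $2\pi$ times a power of two. Those with $|\tau|\ge2\pi$ are identities and are omitted, and the others have total angle at most $5\pi$. The third term is a multiplier with $y=-\lambda m$, which calls for gates $Z(tm)$. As $2m$ is an integer, $t$ can be reduced modulo $4\pi$ to $|t|\le2\pi$. Then $Z(tm)=Z(tv)Z(-tr)$ is one pulse and one short phase gate.

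Apart from the pulses already counted, there are $O(K_0)$ elements, each of total angle $O(L\beta)=O(1/K_0)$. The whole angle is therefore $O(1)$. There are $O(K_0L)$ pulses, and the error is $O(K_0e^{-L})$. Taking $L=\ell+O(\log K_0)$ proves (\ref{kerr}).

Special strengths such as $T=\pi$ are cheaper, but a typical strength is not. With $D=\bar n+1$, Weyl differencing gives, for every $\omega$,
\begin{equation}
\Big|\sum_{n=0}^{D-1}e^{i\omega n-iTn^2}\Big|^2\le D+2\sum_{l=1}^{D-1}\min\Big(D,\frac1{|\sin Tl|}\Big).
\end{equation}
Each minimum has average at most $\int_0^1\min(D,1/u)\,du=1+\ln D$ over $T\in[0,2\pi]$. By Markov's inequality, the right side is at most $D(3+2\ln D)/\eta$ for all but a fraction $\eta$ of the strengths. Repeating the argument for (\ref{lower}) with a sum over $n$ gives, for these strengths,
\begin{equation}
2^N\ge\frac{\eta D}{4(3+2\ln D)}.
\label{kerrlower}
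\end{equation}
For equal pulses, $N+1$ replaces $2^N$. At fixed error they need $\Omega(\bar n/\log\bar n)$ pulses, whereas (\ref{kerr}) uses $O(\log\bar n\log\log\bar n)$ and is within $O(\log\log\bar n)$ of the optimum.

The constant angle matters under photon loss. Let the gate last a time $t_g\propto\sum|\tau|$, with instantaneous qubit rotations, and let the energy decay at rate $\Gamma$. The no-jump operator $e^{-\Gamma t_g\hat n/2}$ commutes with the sequence. Keeping only this branch and using (\ref{su2}) and Jensen's inequality, we find
\begin{equation}
\mathcal F\ge(1-\epsilon^2)\,e^{-\Gamma t_g\langle\hat n\rangle}
\label{loss}
\end{equation}
for pure inputs with at most $\bar n$ photons. By (\ref{kerr}), $t_g$ stays bounded as $T$, $\bar n$ and $1/\epsilon$ grow, just as in Ref.~\cite{Fong}. In Ref.~\cite{Park}, $R$ repetitions take the angle $\sqrt{8RT}$, which diverges as the error vanishes.

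\section*{Example of the cross-Kerr gate}

Let the qubit couple dispersively to two oscillators, each holding at most $\bar n$ photons. By (\ref{polar}),
\begin{equation}
Z(Tn_1n_2)=Z\big(\tfrac T4(n_1+n_2)^2\big)\,Z\big(-\tfrac T4(n_1-n_2)^2\big).
\end{equation}
Both $n_1\pm n_2$ are integers of modulus at most $2\bar n$, and a pulse in either of them is one pulse on each oscillator. Two applications of (\ref{kerr}) with error $\epsilon/2$ therefore realize $\exp[iT\hat n_1\hat n_2]$ with the same bounds on the number of pulses and on the angle. The oscillators never interact directly. On the states with $n_1=n_2$, any cross-Kerr sequence acts as a self-Kerr sequence, so the lower bound (\ref{kerrlower}) carries over. The bound (\ref{loss}) holds with $\hat n=\hat n_1+\hat n_2$.

A sharp cutoff is not needed. If the mean total photon number is at most $E\ge1$, the choice $\bar n=\lceil E/\epsilon^2\rceil$ gives $q_0\le\epsilon^2$ in (\ref{fid}). A single sequence of $O(\log^2(E/\epsilon))$ pulses and constant duration then realizes the cross-Kerr gate with fidelity at least $1-5\epsilon^2$ on every such state.

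\section*{Applications and outlook}

One recycled qubit can thus impose a polynomial phase on commuting oscillator observables with a number of pulses polylogarithmic in the phase. With Rabi couplings, (\ref{main}) covers the cubic and higher phase gates $\exp[iT\hat X^d]$. Yang \emph{et al.} consider fixed $T$ and inputs with a fixed Fock cutoff, for which a window $a=\Theta(\sqrt\ell)$ suffices \cite{Yang}. They use $\ell^{d/2+o(1)}$ pulses and time $\ell^{(d-1)/2+o(1)}$. Inserting $\Phi=Ta^d$ in (\ref{main}) gives $O(\ell\log^{d-1}\ell)$ pulses and time $\Lambda/a=O(\ell^{(d-1)/2})$. The time meets their lower bound up to a constant and closes the gap they left open. This last point needs only the short phase gate with $L=O(\Phi+\ell)$, whereas the reduction in pulses relies on the multiplier. Combining dispersive and Rabi pulses gives the optomechanical gate $\exp[iT\hat n_1\hat X_2]$ as another case of $d=2$.

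The results are asymptotic. We have not optimized the constants or simulated the sequences, and for a few photons the exact gates of Ref.~\cite{Fong} will be shorter. The exponential saving concerns the number of pulses and qubit rotations, whose errors add at most linearly in $N$. It does not extend to the interaction time, and a relative error $\delta$ in the pulse strengths can still contribute $\delta\Lambda$. Our lower bounds assume couplings to the commuting observables alone, so they do not cover squeezing or non-commuting pulses. It remains open whether one qubit can avoid the factor $\log\log\Phi$, and whether the power $d-1$ of the logarithm can be lowered for $d\ge3$.

\end{document}
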